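\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{The shadow of a rotating collapsing dark star}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Analytical calculations of how the shadow of a collapsing star turns into that of a black hole have relied on spherical symmetry. Here we consider a dark and opaque star of arbitrary shape and motion, whose exterior metric stays close to, and settles down to, a Kerr metric of any subextremal spin. We prove that its shadow tends to the Kerr shadow. In each direction of the sky we give two-sided bounds, governed by the Lyapunov exponent of the corresponding spherical photon orbit. We then calculate the leading deviation from the Kerr shadow, first for an exterior that rings down or has a power-law tail, and then for a stationary exterior. In the latter case the shadow exceeds the Kerr shadow at all times, by an exponentially small amount with a quasi-periodic modulation. For spherical collapse we obtain explicit formulas for any law of contraction, and we locate the error behind the claim that the black-hole shadow forms in a finite time.
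\end{abstract}

\section{Introduction}\label{sec:intro}

An observer who is surrounded by light sources receives no light from those directions in which a black hole stands in the way. These directions form the \emph{shadow}. For a black hole that has always existed, its boundary is the \emph{critical curve}, made up of light rays that approach a spherical photon orbit in the infinite past. This curve was found by Synge \cite{Synge} for the Schwarzschild metric and by Bardeen \cite{Bardeen} for the Kerr metric. See \cite{GPL} for observers at a finite distance and \cite{PT} for a review.

A real black hole has a finite age, so a light ray that is followed far enough into the past meets the star from which the black hole was born. The light emitted by a collapsing star was studied by Ames and Thorne \cite{AT}, Jaffe \cite{Jaffe}, and Lake and Roeder \cite{LR}. Schneider and Perlick \cite{SP} asked how the shadow of a dark and opaque star develops. For a spherical ball of dust they concluded that it attains Synge's value after a finite time. Their method has been carried over to higher dimensions \cite{RCK} and, with the same conclusion, to the Hayward metric \cite{ND}. On the other hand, Yoshino, Takahashi and Nakao \cite{YTN} found that the rim of a luminous ball of dust narrows like $\exp(-t/\sqrt{27}m)$. Transparent collapsing matter is treated in \cite{Koga25,GL}. All this work is spherically symmetric.

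There is also a literature on shadows in time-dependent black-hole metrics. It covers Vaidya metrics and some rotating analogues \cite{MCS,SolP,Koga22,Tan}, ray tracing in perturbed spacetimes \cite{WCJ,ZCC}, and an adiabatic description of the shadow during ringdown \cite{Pantig}. The closest mathematical result is due to Hintz \cite{Hintz18}. Building on \cite{WZ,Dyatlov}, he showed that a metric which tends to Kerr at an inverse polynomial rate has stable and unstable manifolds of light rays which tend to those of Kerr at the same rate. His unstable manifold depends on a choice of initial piece, and neither a star nor a shadow is considered there.

In this paper we make no symmetry assumption on the star, we allow any spin $0\le a<m$, and we let the exterior metric differ from Kerr by a small decaying perturbation. The last point matters because Birkhoff's theorem is not available for a rotating star. We obtain three results which, to our knowledge, are new. Result~1 bounds the shadow from inside and from outside, with the exact exponential rate for each point of the critical curve. Result~2 gives the leading displacement of its boundary, without an adiabatic approximation, when the perturbation decays more slowly than this rate. Result~3 gives the leading behaviour when the perturbation vanishes. The special case of a ball of dust confirms the rate of \cite{YTN} and shows that the finite-time conclusion of \cite{SP} is incorrect.

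Sections \ref{sec:kerr} and \ref{sec:eternal} put known facts about Kerr light rays and the Kerr shadow into the form we need. In Section \ref{sec:bounds} we specify the model and derive the general bounds. Section \ref{sec:rad} deals with a radiating exterior, Section \ref{sec:stat} with a stationary one, and Section \ref{sec:sph} with spherical collapse. Section \ref{sec:concl} contains our conclusions.

\section{Lightlike geodesics in the Kerr spacetime}\label{sec:kerr}

We use geometrised units. Let $g_0$ be the Kerr metric with $0\le a<m$, in Boyer-Lindquist coordinates $(t,r,\vartheta,\varphi)$. We write $\omega=(\vartheta,\varphi)\in S^2$ and
\[
\mu=\cos\vartheta,\quad \Delta=r^2-2mr+a^2,\quad \Sigma=r^2+a^2\mu^2,\quad r_+=m+\sqrt{m^2-a^2}.
\]
Light rays are the solutions with $H_0=0$ of Hamilton's equations for $H_0=\frac12\Sigma\, g_0^{\alpha\beta}p_\alpha p_\beta$. With $E=-p_t$ and $L=p_\varphi$,
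\begin{gather}
2H_0=\Delta p_r^2-\frac{P^2}{\Delta}+K, \label{eq:H0}\\
P=(r^2+a^2)E-aL,\qquad K=p_\vartheta^2+\frac{(L-aE\sin^2\vartheta)^2}{\sin^2\vartheta}. \nonumber
\end{gather}
For $E>0$ we use the scale-invariant quantities
\[
\xi=L/E,\qquad \kappa=K/E^2,\qquad y=\sqrt{\Delta}\,p_r/E,\qquad w=(\omega,p_\omega/E)\in T^*S^2 .
\]
Here $\xi$ and $\kappa$ are smooth functions of $w$, and they are constants of motion. An overdot denotes the derivative $\dot f=\{f,H_0\}/E$ with respect to the Mino parameter $\sigma$.

\subsection{Radial motion}\label{sec:radial}

We call $w$ \emph{admissible} if $a\xi<r_+^2+a^2$. Then the potential $U=(r^2+a^2-a\xi)^2/\Delta$ is positive on $r>r_+$, and
\[
\partial_rU=\frac{2(r-m)(r^2+a^2-a\xi)}{\Delta^2}\big(a\xi-j(r)\big),\qquad j(r)=r^2+a^2-\frac{2r\Delta}{r-m}.
\]
As $j'=-2(r-m)-2m(m^2-a^2)/(r-m)^2<0$, the function $j$ decreases from $r_+^2+a^2$ to $-\infty$. So $U$ has exactly one critical point $r_p(\xi)$, given by $j(r_p)=a\xi$, and it is a non-degenerate minimum. We put
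\begin{equation}\label{eq:delta}
\kappa_c(\xi)=U(r_p)=\frac{4r_p^2\Delta(r_p)}{(r_p-m)^2},\qquad \delta=\kappa-\kappa_c(\xi).
\end{equation}
The function $q=\mathrm{sign}(r-r_p)\sqrt{U-\kappa_c}$ is smooth in $(r,\xi)$, and $\nu=\sqrt{\Delta}\,\partial_rq$ is positive. Hamilton's equations read $\dot r=\sqrt\Delta\,y$ and $\dot y=\frac12\sqrt\Delta\,\partial_rU$, that is, $\dot q=\nu y$ and $\dot y=\nu q$. For $u=q+y$ and $z=q-y$ this gives the exact equations
\begin{equation}\label{eq:uz}
\dot u=\nu u,\qquad \dot z=-\nu z,\qquad 2H_0/E^2=\delta-uz .
\end{equation}
Variables of this kind were used by Dyatlov \cite{Dyatlov}. The spherical photon orbits are the light rays with $u=z=\delta=0$. On them $\nu$ takes the value
\begin{equation}\label{eq:gamma}
\gamma=\sqrt{-2r_pj'(r_p)}=2\sqrt{r_p\Big(r_p-m+\frac{m(m^2-a^2)}{(r_p-m)^2}\Big)} .
\end{equation}

The set of admissible $w$ with $\delta\le m^2$ is compact. To see this, note that $d\kappa_c/d\xi=-4ar_p/(r_p-m)$ is non-increasing in $\xi$. Hence $\kappa_c$ is concave and grows at most linearly in $p_\omega/E$, whereas $\kappa$ grows quadratically. Moreover, if $a\xi\to r_+^2+a^2$, then $\kappa_c\to0$ while $\kappa\ge(\xi-a)^2\to r_+^4/a^2>m^2$. We will work on the compact set
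\[
W=\{w\ \text{admissible}: |\delta|\le\delta_1\}
\]
with a small $\delta_1\in(0,m^2)$.

\subsection{Angular motion and travel time}\label{sec:angular}

Let $\Phi_\sigma$ be the flow on $T^*S^2$ of the Hamiltonian $\frac12(|p_\omega|^2+a^2\sin^2\vartheta)$, and let $R_\psi$ be the rotation by $\psi$ about the axis. These two flows commute. By (\ref{eq:H0}), $w$ moves with $\Phi_\sigma$ and is in addition rotated at the rate $B$, while $\dot t=A+a^2\mu^2$, where
\[
A=\frac{(r^2+a^2)(r^2+a^2-a\xi)}{\Delta}+a\xi-a^2,\qquad B=\frac{a(r^2+a^2-a\xi)}{\Delta}-a .
\]
The polar motion is that of an anharmonic oscillator,
\[
\dot\mu^2+\beta\mu^2+a^2\mu^4=\kappa-(\xi-a)^2,\qquad \beta=\kappa+2a\xi-2a^2 .
\]
From $a\xi=j(r_p)$ and (\ref{eq:delta}) we find $\beta=\delta+2r_p^2+4mr_p\Delta(r_p)/(r_p-m)^2$, which is positive on $W$. Therefore the squared amplitude $\mu_0^2$ and the period
\[
\Pi=\int_0^{2\pi}\frac{d\psi}{\sqrt{\beta+a^2\mu_0^2(1+\sin^2\psi)}}
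\]
are smooth functions on $W$, equatorial and polar orbits included. So are the mean value $\langle\mu^2\rangle$ over one period and the rotation-invariant function
\[
\chi(w)=\frac1\Pi\int_0^\Pi\sigma\,\big(\mu^2-\langle\mu^2\rangle\big)(\Phi_\sigma w)\,d\sigma .
\]
Integration by parts gives $\dot\chi=\mu^2-\langle\mu^2\rangle$. Hence
\begin{equation}\label{eq:tdot}
\dot t=\Gamma+a^2\dot\chi+A(r)-A(r_p),\qquad \Gamma=\frac{r_p^2(r_p+3m)}{r_p-m}+a^2\langle\mu^2\rangle ,
\end{equation}
where the first term of $\Gamma$ equals $A(r_p)$. The quotient
\begin{equation}\label{eq:lambda}
\lambda=\gamma/\Gamma
\end{equation}
is a smooth positive constant of motion on $W$. For $\delta=0$ it is the Lyapunov exponent of the spherical orbit per unit coordinate time, known from quasinormal modes and photon rings \cite{Yang,GrL}. For $a=0$ it equals $1/(\sqrt{27}m)$.

The values of $\mu,\dot\mu,\xi,\kappa$ determine $w$ up to a rotation. The rotations act freely on $W$, because $\beta>0$ implies $p_\omega\neq0$. Thus there is a smooth constant of motion $\Theta:W\to\mathbb R/2\pi\mathbb Z$ with
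\begin{equation}\label{eq:torus}
\Phi_{\Pi(w)}(w)=R_{\Theta(w)}(w).
\end{equation}

\section{The shadow of an eternal Kerr black hole}\label{sec:eternal}

The radii of the spherical photon orbits fill an interval $[r_{\rm ph}^-,r_{\rm ph}^+]\subset(r_+,4m)$ that contains $3m$. We place the observer at $(r_O,\omega_O)$ with $r_O>r_{\rm ph}^+$, and the light sources on a sphere $r=r_L>r_O$. A direction $n$ in the observer's sky is a future-directed lightlike momentum with $E=1$. We label the directions with $p_r>0$ by their angular part $w$, whose components $(\xi/\sin\vartheta_O,\,p_\vartheta)$ are Bardeen's impact parameters up to sign. Accordingly we write $\delta(n)$, $\lambda(n)$ and so on. These labels do not depend on the observer's velocity.

We recall the classification of the light rays, followed into the past \cite{Bardeen,GPL,GrL}. If $p_r>0$, $w$ is admissible and $\delta<0$, the ray approaches the horizon. If $p_r>0$, $w$ is admissible and $\delta=0$, it has $z=0$ and approaches the spherical orbit at $r_p$. Every other ray goes to infinity and crosses $r=r_L$ transversally.

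On the plane of impact parameters $\delta$ is strictly convex, because $\kappa_c$ is concave, and it is negative where $\kappa=0$. So the critical curve
\[
\mathcal C=\{p_r>0,\ \delta=0\}
\]
is a smooth closed curve on which $d\delta\ne0$. Near $\mathcal C$ we can therefore use $\delta$ as a measure of the signed angular distance from the boundary of the Kerr shadow. We denote by $n_0$ the point of $\mathcal C$ nearest to $n$ in the plane of impact parameters, and by
\[
\mathcal A=\{p_r>0,\ |\delta|\le\delta_0\}
\]
a thin annulus around $\mathcal C$, with $\delta_0\le\delta_1/2$.

\section{The shadow of a collapsing star without symmetry}\label{sec:bounds}

\subsection{The model}

We fix radii
\[
m<r_{\rm in}<r_+<r_1<r_{\rm ph}^-\le r_{\rm ph}^+<r_0<r_O<r_L
\]
and choose $\delta_1$ so small that
\begin{equation}\label{eq:margin}
q(r_1,\xi)<-\sqrt{\delta_1},\qquad q(r_0,\xi)>\sqrt{\delta_1}\qquad\text{on } W .
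\end{equation}
To cross the horizon we add $2mrf\,dr/\Delta$ to $dt$ and $af\,dr/\Delta$ to $d\varphi$. Here $f(r)\in[0,1]$ is a cut-off function that equals 1 near and below $r_+$ and vanishes near and above $r_1$. Nothing changes for $r\ge r_1$. In the new coordinates $g_0$ is smooth on $M=\{r_{\rm in}\le r\le r_L\}$. The new $dt$ is timelike, as it is a convex combination of the differentials of Boyer-Lindquist time and Kerr-Schild time.

The star is represented by a closed set $\mathcal S\subset M$. On $M\setminus\mathcal S$ we have a smooth Lorentzian metric $g=g_0+h$. No field equation is imposed. We make three assumptions.

\begin{itemize}
\item[(A1)] The star initially covers the photon region: $\mathcal S\supset\{t=0,\ r\le r_0\}$.
\item[(A2)] The star collapses: for each $r'>r_+$, it lies in $r<r'$ at all sufficiently late times. We choose $t_1>0$ such that it lies in $r<r_1$ for $t\ge t_1$.
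\item[(A3)] The exterior settles down: for $t\ge0$, $h$ and its first derivatives are bounded by a non-increasing function $\varepsilon(t)$, and
\[
\varepsilon_0=\varepsilon(0)+\int_0^\infty(1+t)\,\varepsilon(t)\,dt
\]
is below a positive threshold that depends only on $m$, $a$ and the fixed radii.
\end{itemize}

In all estimates lengths are measured in units of $m$, and norms refer to $dt^2+dr^2+d\omega^2$. Assumption (A3) allows exponential ringdown and all tails $t^{-p}$ with $p>2$. For comparison, linearised perturbations of Kerr decay like $t^{-3}$ in spatially compact regions \cite{Hintz26}.

A direction is \emph{bright} at time $t_O$ if the corresponding light ray of $g$, followed into the past, reaches $r=r_L$ without meeting $\mathcal S$. Otherwise it is \emph{dark}. The dark directions form the shadow. Below, $C$ and the constants implied by $O(\cdot)$ are independent of $n$ and of $t_O\ge1$.

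\subsection{Light rays near the critical curve}\label{sec:near}

We write $\frac12\Sigma\,g^{\alpha\beta}p_\alpha p_\beta=H_0+H_1$, so that $H_1$ is quadratic in the momenta with coefficients $O(\varepsilon)$. Let $n\in\mathcal A$. We follow the ray into the past with the parameter $s=-\sigma$, starting from $s=0$ at the observer. We stop at the first value $s_*$ at which it meets $\mathcal S$, or $t=0$, or $r=r_1$, or $r=r_L$.

As long as $w\in W$, the null condition $uz=\delta+2H_1/E^2$ keeps $y$ bounded, so $(r,y,w)$ stays in a fixed compact set. On this set the equations of Section \ref{sec:kerr} hold up to errors $O(\varepsilon)$, and
\[
1/C\le\nu\le C,\qquad 1/C\le-dt/ds\le C .
\]
The derivatives of the Kerr constants of motion $\ln E,\xi,\delta,\gamma,\Gamma$ are $O(\varepsilon)$. Hence each of them differs from its value at the observer by at most
\begin{equation}\label{eq:drift}
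C\int_{t(s)}^\infty\varepsilon\,dt\le C\varepsilon_0 .
\end{equation}
For small $\varepsilon_0$ it follows that $w$ cannot leave $W$ before $s_*$, and that $s_*$ is finite. By (\ref{eq:uz}),
\begin{equation}\label{eq:pert}
\frac{du}{ds}=-\nu u+O(\varepsilon),\qquad \frac{dz}{ds}=\nu z-\frac{\{z,H_1\}}{E}=\nu z+O(\varepsilon).
\end{equation}

The main step is to compare $\Lambda(s)=\int_0^s\nu\,ds'$ with the elapsed time. From (\ref{eq:pert}) we have, almost everywhere,
\[
|u|\le C\Big(\varepsilon-\frac{d|u|}{ds}\Big),\qquad |z|\le C\Big(\varepsilon+\frac{d|z|}{ds}\Big),
\]
if $\varepsilon$ stands here for a fixed multiple of $\varepsilon(t(s))$. As $u$ and $z$ are bounded, integration yields
\begin{equation}\label{eq:L1}
\int_0^{s_*}|r-r_p|\,ds\le C\int_0^{s_*}\big(|u|+|z|\big)\,ds\le C ,
\end{equation}
however large $s_*$ may be. The integral over $s$ of the left-hand side of (\ref{eq:drift}) is at most $C\int_0^\infty t\,\varepsilon\,dt$, so it is bounded as well. We now integrate $\nu=\gamma+O(|r-r_p|)$ and equation (\ref{eq:tdot}), the latter with its error $O(\varepsilon)$. Since $\chi$ is bounded, we get $\Lambda(s)=\gamma(n)s+O(1)$ and $t_O-t(s)=\Gamma(n)s+O(1)$. With $\lambda=\lambda(n)$ this means that
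\begin{equation}\label{eq:clock}
\Lambda(s)=\lambda\,\big(t_O-t(s)\big)+O(1),\qquad 0\le s\le s_* .
\end{equation}

At the observer $1/C\le u(0)\le C$ and $u(0)z(0)=\delta(n)+2H_1|_{s=0}$. Variation of constants in (\ref{eq:pert}) therefore gives
\begin{gather}
u(s)=u(0)e^{-\Lambda(s)}+O(\varepsilon_0), \label{eq:u}\\
u(0)e^{-\Lambda(s)}z(s)=\delta(n)+2H_1|_{s=0}-\int_0^su(0)e^{-\Lambda}\,\frac{\{z,H_1\}}{E}\,ds' . \label{eq:z}
\end{gather}
We introduce
\begin{equation}\label{eq:I}
I=\int_0^{t_O}e^{-\lambda(t_O-t)}\varepsilon(t)\,dt .
\end{equation}
As $\varepsilon$ is non-increasing, $\varepsilon(t_O)\le CI$. So (\ref{eq:clock}) and (\ref{eq:z}) imply
\begin{equation}\label{eq:zI}
u(0)e^{-\Lambda(s)}z(s)=\delta(n)+O(I),\qquad 0\le s\le s_* .
\end{equation}

\subsection{Light rays near the horizon}\label{sec:hor}

We must exclude that a ray which has come close to the horizon gets out again further in the past. We use the red-shift effect in its phase-space form, cf.\ \cite{Vasy}. Let $k$ be the radial momentum in ingoing Kerr coordinates. In terms of the Boyer-Lindquist momentum it is $k=p_r+P/\Delta$, and
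\[
2H_0=\Delta k^2-2Pk+K,\qquad \{k,H_0\}=-(r-m)k^2+2rEk .
\]
Put $N=(E^2+K)/k^2$. The numerator is positive definite in $(E,p_\omega)$ and is conserved for $h=0$. Let $\mathcal N$ be the set of momenta with $k>0$ and $N\le N_0$.

For a lightlike momentum in $\mathcal N$ the null condition gives $\Delta=O(\sqrt{N_0}+\varepsilon)$. Where $N=N_0$ we have
\[
\{N,H_0+H_1\}=2N_0k\Big(r-m-\frac{2rE}{k}\Big)+O(\varepsilon k).
\]
We choose first $N_0$ and then $\varepsilon_0$ so small that the first relation forces $r_{\rm in}<r<r_1$ and that the last expression is positive. Then a ray followed into the past cannot leave $\mathcal N$ through $N=N_0$. It cannot reach $k=0$ either, because its momentum never vanishes. Thus a ray that enters $\mathcal N$ at a time $t\ge0$ stays in $r<r_1$. By (A1) it meets the star at $t=0$ at the latest.

Now consider a ray of Section \ref{sec:near} that arrives at $r=r_1$ with $y>0$. Its data are within $O(\varepsilon_0)$ of the set of Kerr light-ray data with $r=r_1$, $y>0$ and $w\in W$, which is compact by (\ref{eq:margin}). Along these Kerr rays $y^2=q^2-\delta$ increases towards the past, $r$ decreases to $r_+$, and $k\ge P/\Delta\to\infty$. So they reach $N<N_0/2$ within a uniformly bounded time. For small $\varepsilon_0$, Gronwall's inequality shows that the true ray stays in $r<r_0$ until it either meets the star or enters $\mathcal N$. In both cases the direction is dark.

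\subsection{Bright and dark directions}\label{sec:bd}

If a constant $\zeta>0$ and the numbers $\delta_0$, $\varepsilon_0$ are small enough, the following two criteria hold for $n\in\mathcal A$ and large $t_O$.
\begin{itemize}
\item[(B)] If $z\ge-\zeta$ on $[0,s_*]$ and $t(s_*)>t_1$, then $n$ is bright.
\item[(D)] If $z\le\zeta$ on $[0,s_*]$, then $n$ is dark.
\end{itemize}

In case (B), equation (\ref{eq:u}) gives $2q=u+z\ge-C\varepsilon_0-\zeta$, so $r>r_1$ by (\ref{eq:margin}). As $t>t_1$, the ray misses the star, and it can only stop at $r=r_L$.

In case (D), equation (\ref{eq:u}) gives
\[
2q\le u(0)e^{-\Lambda}+C\varepsilon_0+\zeta,\qquad\text{where}\quad u(0)=2q\big(r_O,\xi(n)\big)+O(\delta_0+\varepsilon_0).
\]
Since $q(r_L,\xi)-q(r_O,\xi)\ge1/C$ and $\xi$ changes by $O(\varepsilon_0)$, the ray does not reach $r_L$ on $[0,s_*]$. If it stops at $t=0$, then $\Lambda(s_*)$ is large by (\ref{eq:clock}). In that case $r<r_0$ by (\ref{eq:margin}), so the ray has met the star. If it stops at $r=r_1$, then $y=u-q\ge\sqrt{\delta_1}-C\varepsilon_0>0$, and Section \ref{sec:hor} applies. The only other possibility is that it stops on $\mathcal S$. This proves (D).

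We combine the criteria with (\ref{eq:clock}) and (\ref{eq:zI}). Let $C_1$ be a large constant. If $\delta(n)\ge C_1(e^{-\lambda t_O}+I)$, then $z(s)\ge(C_1/C)e^{-\lambda t(s)}>0$. As $z$ is bounded, this forces $t(s_*)>t_1$, so (B) applies. If $\delta(n)\le e^{-\lambda t_O}/C_1-C_1I$, then $z(s)\le(C/C_1)e^{-\lambda t(s)}\le\zeta$, so (D) applies.

It remains to consider the directions off the annulus. The Kerr rays with $p_r>0$ and $\delta\le-\delta_0$ form a compact family. They stay in $r\le r_O$ and reach $N<N_0/2$ within a bounded time. The Kerr rays outside the open set $\{p_r>0,\ \delta<\delta_0\}$ also form a compact family. They cross $r=r_L$ transversally within a bounded time and stay above some radius $r'>r_+$. On time intervals of bounded length the rays of $g$ converge uniformly to those of $g_0$ as $t_O\to\infty$. So at late times the directions enclosed by $\mathcal A$ are dark by Section \ref{sec:hor}, and those outside $\mathcal A$ are bright by (A2). We have proved the following.

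\medskip
\noindent\textbf{Result 1.} \emph{Under assumptions (A1)--(A3), and for every sufficiently thin annulus $\mathcal A$, there is a constant $C_1$ such that the following holds for all sufficiently large $t_O$. The directions enclosed by $\mathcal A$ are dark, those outside $\mathcal A$ are bright, and a direction $n\in\mathcal A$ is}
\begin{align}
\text{\emph{bright if}}\quad &\delta(n)\ge C_1e^{-\lambda t_O}+C_1I, \label{eq:bright}\\
\text{\emph{dark if}}\quad &\delta(n)\le C_1^{-1}e^{-\lambda t_O}-C_1I, \label{eq:dark}
\end{align}
\emph{where $\lambda=\lambda(n)$ and $I$ are given by (\ref{eq:lambda}) and (\ref{eq:I}).}
\medskip

As $I\to0$, the shadow converges to the Kerr shadow. For $h=0$ the two bounds differ only by a constant factor, so the rate $\lambda(n)$ is exact, whatever the shape and the motion of the star.

The smallness of $\varepsilon_0$ is needed only to show that directions are dark. If $\varepsilon_0$ is merely finite, we can make it small by moving the origin of time to a later instant. Then (A1) may be lost, but it was not used in deriving (\ref{eq:bright}). The derivation of (\ref{eq:dark}) still shows that those directions receive no light which left the sources after the new origin of time.

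\section{The shadow of a collapsing star with a radiating exterior}\label{sec:rad}

We now determine the boundary of the shadow to leading order when the term $I$ dominates. In addition to (A1)--(A3) we assume that $\varepsilon>0$ also bounds the second derivatives of $h$, and that
\begin{equation}\label{eq:slow}
\varepsilon(t')\le Ce^{\eta(t-t')}\varepsilon(t)\quad\text{for }0\le t'\le t,\qquad\text{with } 0\le\eta<\min_{\mathcal C}\lambda .
\end{equation}
This covers all power laws allowed by (A3), and all damped oscillations whose damping rate is below $\min_{\mathcal C}\lambda$. We take $\mathcal A$ so thin that $\lambda>\eta$ on it, and we abbreviate $\varepsilon_O=\varepsilon(t_O)$. Then $I=O(\varepsilon_O)$ and $e^{-\lambda t_O}=o(\varepsilon_O)$. By Result~1 only the directions with $|\delta(n)|\le C\varepsilon_O$ remain to be decided.

For such a direction, let the \emph{reference ray} be the Kerr light ray that reaches the observer at time $t_O$ from the direction $n_0\in\mathcal C$. It has $E=1$, $z=0$ and $u(0)e^{-\Lambda}=u=2y$, and it lies in $r>r_1$. Guided by (\ref{eq:z}) we define
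\begin{equation}\label{eq:deltah}
\delta_h(n_0,t_O)=-2H_1|_{s=0}+2\int y\,\{z,H_1\}\,ds ,
\end{equation}
where everything is evaluated on the reference ray and the integral extends over its part with $t_1<t\le t_O$. This is an integral of Melnikov type \cite{Melnikov}. By (\ref{eq:clock}) it is $O(\varepsilon_O)$.

Let $\theta>0$ be given. By (\ref{eq:clock}) and (\ref{eq:slow}), the contributions from parameter values beyond $S$ to the integrals in (\ref{eq:z}) and (\ref{eq:deltah}) are at most $Ce^{-S/C}\varepsilon_O$. We fix $S$ so large that each of them is below $\theta\varepsilon_O/8$. On the fixed interval $[0,S]$ the true ray and the reference ray differ by $O(\varepsilon_O)$, by Gronwall's inequality. So for large $t_O$ we have $s_*>S$, and $|z|\le\zeta$ on $[0,S]$. Owing to the bound on the second derivatives of $h$, the two integrals over $[0,S]$ differ by $O(\varepsilon_O^2)$, and so do the two terms at $s=0$. Thus, for large $t_O$,
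\[
\big|u(0)e^{-\Lambda(s)}z(s)-\delta(n)+\delta_h\big|\le\tfrac12\theta\varepsilon_O,\qquad S\le s\le s_* .
\]
If $\delta(n)\le\delta_h-\theta\varepsilon_O$, then $z<0$ on $[S,s_*]$, and (D) applies. If $\delta(n)\ge\delta_h+\theta\varepsilon_O$, then $z\ge\theta\varepsilon_Oe^{\lambda(t_O-t(s))}/C$ on this interval. Since $z$ is bounded and $\varepsilon_Oe^{\lambda t_O}\to\infty$, we get $t(s_*)>t_1$, and (B) applies. This establishes our second result.

\medskip
\noindent\textbf{Result 2.} \emph{Under the assumptions of this section, for every $\theta>0$ and all sufficiently large $t_O$, a direction $n\in\mathcal A$ is bright if $\delta(n)\ge\delta_h+\theta\varepsilon(t_O)$ and dark if $\delta(n)\le\delta_h-\theta\varepsilon(t_O)$. Hence the boundary of the shadow satisfies}
\begin{equation}\label{eq:res2}
\delta=\delta_h(n_0,t_O)+o\big(\varepsilon(t_O)\big)
\end{equation}
\emph{uniformly along the critical curve.}
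\medskip

To this accuracy we may replace $H_1$ by $-\frac12\Sigma h^{\alpha\beta}p_\alpha p_\beta$, with indices raised by $g_0$. So the displacement is linear in $h$ and independent of the surface of the star. It depends on the history of $h$ along the reference ray, with a memory that fades at the rate $\lambda$.

As a first example, suppose that at late times $h$ is the real part of a single mode $e^{-i\Omega t}\hat h(r,\omega)$ with $0<-\mathrm{Im}\,\Omega<\min_{\mathcal C}\lambda$. The reference rays for different $t_O$ are time translates of each other, and the integral over the mode converges when extended to $s=\infty$. Hence $\delta=\mathrm{Re}\big(D(n_0)e^{-i\Omega t_O}\big)+o(e^{t_O\mathrm{Im}\,\Omega})$. The amplitude $D(n_0)$ is the linearised expression (\ref{eq:deltah}) for this mode, with $t_O=0$ and $0\le s<\infty$.

The second example shows that the term $I$ in Result~1 cannot be improved in general. Let $a=0$. For $r\ge r_1$ replace $m$ in the metric by $m+m_1(t)$, where $m_1$ is a small multiple of $(1+t)^{-p}$ with $p>2$, and cut off this perturbation further inside. Then $H_1=m_1Q+O(m_1^2)$ with $Q=-r(p_r^2+r^4E^2/\Delta^2)$. Since $Q$ Poisson-commutes with $E$ and $\delta$, equation (\ref{eq:uz}) gives $2y\{z,Q\}=\{uz,Q\}=-2\,dQ/ds$ on the reference ray. By dominated convergence, $\delta_h/m_1(t_O)\to-2Q|_{s=\infty}=54m$. So the displacement is exactly of order $t_O^{-p}$. The factor $54m$ is the derivative of $27m^2$, as it should be.

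\section{The shadow of a collapsing star with a stationary exterior}\label{sec:stat}

In this section $h=0$, so the light sources may be moved to infinity. Besides (A1) and (A2) we assume that the star contracts monotonically. By this we mean that $\mathcal S=\{r\le\rho(t,\omega)\}$ with a $C^1$ function $\rho\le r_i$, where $r_i<r_O$, and that $\partial_t\rho<0$ wherever $\rho<r_i$. An initial phase with $\rho=r_i$ is allowed. As $\partial_t\rho\le0$ everywhere, a ray that meets the star still does so when it is shifted to an earlier time. For bookkeeping we continue all rays through $\mathcal S$ as Kerr geodesics.

The directions of the closed Kerr shadow are always dark. For $n\in\mathcal A$ with $\delta>0$, the ray has entered the sphere $r=r_O$ with angular data $w_{\rm in}(n)$, a time $T(n)$ before it reaches the observer. For $w\in W$ with $\delta\ge0$, let $V(w)$ be the supremum of the times at which a ray can enter this sphere with data $w$ and then meet the star. The function $V$ contains all the information about the star that we need.

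We show that $V$ is continuous and that the supremum is attained. By (\ref{eq:margin}), the entering rays cross every sphere with radius in $[r_0,r_O]$ transversally, reach $r_0$ within a bounded time, and stay in $r>r_1$. Thus $-C\le V\le t_1$, and only ray segments of bounded duration matter. As $\mathcal S$ is closed, the supremum is attained and $V$ is upper semicontinuous.

For lower semicontinuity, take a point at which the ray entering at time $V(w)$ meets $\mathcal S$. If $r<\rho$ or $\rho<r_i$ at this point, every earlier translate of the point lies in $\{r<\rho\}$. Otherwise $r=\rho=r_i$. Then $d\rho=0$ at the point, and the ray crosses $r=r_i$ transversally, so it enters $\{r<\rho\}$. In all cases every earlier translate of the ray meets the open set $\{r<\rho\}$. This remains true under small changes of $w$, so $V$ is lower semicontinuous.

It follows that $n$ is dark precisely until the \emph{clearing time}
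\begin{equation}\label{eq:tc}
t_c(n)=T(n)+V\big(w_{\rm in}(n)\big).
\end{equation}
To evaluate (\ref{eq:tc}) for $\delta\to0$ we need the strong-deflection asymptotics of $T$ and $w_{\rm in}$, cf.\ \cite{GrL}. They follow quickly from (\ref{eq:uz}). Let $s_{\rm in}$ be the parameter of the entry point. For a smooth function $F(r,\xi)$ we put
\[
[F]=\int_{r_p}^{r_O}\frac{F(r)-F(r_p)}{\sqrt\Delta\,q}\,dr .
\]
Along the ray $q=\sqrt{\delta+y^2}$ and $ds=-dy/(\nu q)$, and $(F-F(r_p))/(\nu q)$ is a smooth function of $(q,\xi)$. Using $y$ as the variable of integration we find, uniformly in $n$,
\begin{equation}\label{eq:reg}
\int_0^{s_{\rm in}}F\,ds=F(r_p)\,s_{\rm in}+2[F]+o(1).
\end{equation}
At the entry point $y$ has the opposite of its value at the observer, so $z(s_{\rm in})=u(0)$. As $z(0)=\delta/u(0)$, we get $\Lambda(s_{\rm in})=\ln(u(0)^2/\delta)$. Here $u(0)=2q_O+O(\delta)$ with $q_O=q(r_O,\xi)$. So (\ref{eq:reg}) with $F=\nu$ gives $s_{\rm in}=\hat s+o(1)$, where
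\begin{equation}\label{eq:shat}
\hat s=\frac1\gamma\Big(\ln\frac{4q_O^2}{\delta}-2[\nu]\Big).
\end{equation}
With $F=A$ and $F=B$, and using (\ref{eq:tdot}), we obtain
\begin{gather*}
T=\Gamma s_{\rm in}+2[A]+a^2\chi(n)-a^2\chi(w_{\rm in})+o(1),\\
w_{\rm in}=R_{-B(r_p)s_{\rm in}-2[B]+o(1)}\,\Phi_{-s_{\rm in}}(n).
\end{gather*}
Finally, we may replace $n$ by $n_0$ everywhere except in the explicit $\delta$ of (\ref{eq:shat}). Indeed, by (\ref{eq:torus}) the derivative of $\Phi_{-s}$ grows at most linearly in $s$, so the error is $O(\delta s_{\rm in})=O(\delta\ln(1/\delta))$. As $V$ and $\chi$ are uniformly continuous, we arrive at the following statement.

\medskip
\noindent\textbf{Result 3.} \emph{For a monotonically contracting star with Kerr exterior, a direction just outside the Kerr shadow is dark precisely until the time}
\begin{gather}
t_c=\frac1\lambda\Big(\ln\frac{4q_O^2}{\delta}-2[\nu]\Big)+2[A]+a^2\chi(n_0)+\big(V-a^2\chi\big)(\hat w)+o(1), \label{eq:res3}\\
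\hat w=R_{-B(r_p)\hat s-2[B]}\,\Phi_{-\hat s}(n_0). \nonumber
\end{gather}
\emph{All coefficients are evaluated at $n_0$, and the error tends to zero with $\delta$, uniformly along the critical curve.}
\medskip

By (\ref{eq:torus}), $\hat w$ moves linearly in $\ln\delta$ on a torus of dimension at most two. So the term that contains $\hat w$ is a bounded quasi-periodic function of $\ln\delta$ with at most two frequencies. For an axisymmetric star it is periodic: multiplying $\delta$ by $e^{-\gamma\Pi}$ delays the clearing by $\Gamma\Pi+o(1)$.

The rate can vary strongly along the critical curve. For an observer in the equatorial plane and $a\to m$, the retrograde end has $r_p\to4m$ and $\lambda\to3\sqrt3/(28m)$. The prograde end has $r_p\to m$ and $\lambda\to0$, since $\gamma\le2r_p$ while $\Gamma\to\infty$. So at high spin the flattened side of the shadow settles much more slowly than the opposite side.

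\section{The shadow of a spherically collapsing star}\label{sec:sph}

We specialise Section \ref{sec:stat} to $a=0$ and a spherical star with initial radius $r_i>3m$. Let $t_S(r)$ be the Schwarzschild time at which its surface leaves the radius $r\le r_i$. The law of contraction is otherwise arbitrary. A ray with impact parameter $b$ has $\delta=b^2-27m^2$, and a static observer sees it at the angle $\alpha$ given by $\sin\alpha=b\sqrt{1-2m/r_O}/r_O$. For $\delta>0$ it has a minimum radius $r_m$, and the travel time between $r_m$ and $r$ is
\[
\tau_b(r)=\int_{r_m}^r\frac{x^{5/2}\,dx}{(x-2m)\sqrt{x^3-b^2(x-2m)}} .
\]
The ray passes the radius $r$ at the two times $t_O-\tau_b(r_O)\mp\tau_b(r)$. It meets the star if and only if the earlier of these is at most $t_S(r)$ for some $r\le r_i$. For $r_m\le r_i$ we thus have the exact formula
\begin{equation}\label{eq:tcb}
t_c(b)=\tau_b(r_O)+\max_{r_m\le r\le r_i}\big(t_S(r)+\tau_b(r)\big).
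\end{equation}

For the late-time limit we use the travel-time function of the critical ray,
\[
G(r)=\sqrt{27}\,m\ln\frac{r-3m}{m}+\int_{3m}^r\Big(\frac{x^{5/2}}{(x-2m)\sqrt{x+6m}}-\sqrt{27}\,m\Big)\frac{dx}{x-3m}.
\]
We have $G(r_O)=\sqrt{27}\,m\big(\ln(q_O/3m)-[\nu]\big)+[A]$. Indeed, both sides have the same derivative with respect to $r_O$, and their difference vanishes for $r_O\to3m$, where $q_O\sim3(r_O-3m)$. Hence $T=\sqrt{27}\,m\ln(36m^2/\delta)+2G(r_O)+o(1)$. For $\delta=0$ we have $V=\max(t_S+G)-G(r_O)$. Setting $t_c=t_O$ in (\ref{eq:tc}) now gives the angular radius of the shadow,
\begin{gather}
\sin\alpha_{\rm sh}=\frac{\sqrt{27}\,m}{r_O}\sqrt{1-\frac{2m}{r_O}}\;\Big(1+\big(\tfrac23+o(1)\big)\,e^{-(t_O-t_*)/(\sqrt{27}\,m)}\Big), \label{eq:synge}\\
t_*=G(r_O)+\max_{3m<r\le r_i}\big(t_S(r)+G(r)\big). \nonumber
\end{gather}
The prefactor is Synge's value. The law of contraction enters only through the single number $t_*$. For dust, the exponential rate is the one found in \cite{YTN}.

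We compare this with \cite{SP}. For dust that starts from rest at $r_i$,
\[
t_S'(r)=-\frac{r}{r-2m}\Big(1-\frac{1-2m/r}{1-2m/r_i}\Big)^{-1/2}.
\]
So $t_S'+\tau_b'$ changes sign exactly once, at $r_S=b\sqrt{1-2m/r_i}$. This is the grazing condition of \cite{SP}, and (\ref{eq:tcb}) becomes
\[
t_O=t_S(r_S)+\tau_b(r_S)+\tau_b(r_O).
\]
In \cite{SP} the travel time is integrated outwards from $r_S$ to $r_O$, which amounts to reversing the sign of $\tau_b(r_S)$. However, a ray that grazes an infalling surface is itself moving inwards, as was noted in \cite{Jaffe,LR,YTN}. It first descends to $r_m$ and only then climbs out. The omitted time $2\tau_b(r_S)$ diverges as $b\to\sqrt{27}\,m$. Hence the final phase of \cite{SP}, in which the shadow has exactly Synge's radius, never begins.

The same is true for the infalling observer of \cite{SP}, also inside the horizon. At any event outside the star, a ray on the boundary of the eternal shadow approaches the photon sphere as $t\to-\infty$. If the star was initially larger than the photon sphere, this ray meets the interior of $\mathcal S$, and by continuity so do all neighbouring rays. So the shadow of the star contains a neighbourhood of the closed eternal shadow. This argument does not use the form of the static exterior metric, and it applies to the model of \cite{ND} as well.

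\section{Conclusions}\label{sec:concl}

We have shown that the formation of a black-hole shadow can be treated analytically without spherical symmetry, without a special law of collapse and without a stationary exterior. The deviation from the Kerr shadow has two sources. The surface of the star contributes a term of order $e^{-\lambda t_O}$, with a rate (\ref{eq:lambda}) that depends only on the final black hole and on the point of the critical curve. The perturbation of the metric contributes the retarded integral (\ref{eq:deltah}), which gives the leading order when the perturbation decays more slowly than this.

Our assumptions leave some cases open. The inner bound on the shadow needs an exterior that is close to Kerr from a time when the star still covers the photon region, although the outer bound does not. For $h\neq0$ the observer and the light sources are at finite radii, so lensing by the outgoing radiation at larger distances is not included. If $h\ne0$ decays as fast as $e^{-\lambda t}$ or faster, we have the bounds of Result~1 but no asymptotic formula. Finally, our constants are not uniform as $a\to m$, and the extremal case requires a separate analysis.

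\end{document}
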